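\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\sM}{\sqrt M}
\newcommand{\p}{\partial}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of the NSFM limit]{A short proof of the incompressible Navier--Stokes--Fourier--Maxwell limit of the Vlasov--Maxwell--Boltzmann system for soft potentials, with and without cutoff}
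\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Lei proved global energy and decay estimates, uniform in the Knudsen number, for the two-species Vlasov--Maxwell--Boltzmann system with soft potentials, and deduced the incompressible Navier--Stokes--Fourier--Maxwell limit with Ohm's law. We give one short proof for their non-cutoff and cutoff cases, in their full ranges of parameters. A single weighted estimate covers all orders of derivatives, and a single Fourier multiplier gives the negative Sobolev bound and all the decay rates. The weighted bound of top order loses no power of the Knudsen number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The scaled VMB system}
Consider a plasma of two species with equal masses and opposite charges. In the diffusive scaling with Knudsen number $\eps\in(0,1]$, the densities $F^\pm(t,x,v)$, $x,v\in\R^3$, and the fields $E,B$ obey the Vlasov--Maxwell--Boltzmann (VMB) system
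\begin{gather*}
\p_tF^\pm+\tfrac1\eps v\cdot\nabla_xF^\pm\pm(E+\tfrac1\eps v\times B)\cdot\nabla_vF^\pm=\tfrac1{\eps^2}Q(F^\pm,F^++F^-),\\
\p_tE-\nabla\times B=-\tfrac1{\eps^2}\textstyle\int(F^+-F^-)v\,dv,\qquad \p_tB+\nabla\times E=0,\\
\dv E=\tfrac1\eps\textstyle\int(F^+-F^-)\,dv,\qquad\dv B=0 .
\end{gather*}
Here
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}\mathbf B\,[F(v')G(v_*')-F(v)G(v_*)]\,d\omega\,dv_*,\qquad \mathbf B=|v-v_*|^\gamma\,\mathbf b(\cos\theta),
\]
and $\theta$ is the angle between $\omega$ and $v-v_*$.

\subsubsection{Non-cutoff cases}
The velocities $v',v_*'$ are $\frac12(v+v_*)\pm\frac12|v-v_*|\omega$. The function $\mathbf b$ is supported in $\theta\le\pi/2$, where $\sin\theta\,\mathbf b(\cos\theta)\approx\theta^{-1-2s}$, and
\begin{equation}\label{NC}
\tfrac12\le s<1,\qquad\max\{-3,-\tfrac32-2s\}<\gamma<-2s .
\end{equation}

\subsubsection{Cutoff cases}
Here $v'=v-((v-v_*)\cdot\omega)\omega$, $v_*'=v+v_*-v'$, the function $\mathbf b$ does not vanish almost everywhere, and
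\begin{equation}\label{CO}
0\le\mathbf b(\cos\theta)\le C|\cos\theta|,\qquad-1\le\gamma<0 .
\end{equation}

\subsubsection{The perturbed system}
Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F^\pm=M+\eps\sM f^\pm$, $f=[f^+,f^-]$ and $U=(f,E,B)$. Put $q_0=\operatorname{diag}(1,-1)$, $q_1=[1,-1]$, $q_2=[1,1]$ and
\begin{gather*}
\Gamma^\pm(f,g)=M^{-1/2}Q\big(\sM f^\pm,\sM(g^++g^-)\big),\qquad Lf=-\Gamma(f,q_2\sM)-\Gamma(q_2\sM,f),\\
Zf=q_0\big[(E+\tfrac1\eps v\times B)\cdot\nabla_vf-\tfrac12E\cdot vf\big].
\end{gather*}
The orthogonal projection onto $\ker L$ is
\begin{equation}\label{P}
\bP f=\Big[\big(\rho+u\cdot v+\theta\tfrac{|v|^2-3}2\big)q_2+\tfrac n2q_1\Big]\sM .
\end{equation}
This defines the moments $\rho,u,\theta,n$ of $f$. We also write
\[
f^\perp=\bP^\perp f=f-\bP f,\qquad j=\tfrac1\eps\la f,vq_1\sM\ra,\qquad\mathsf w=\tfrac1\eps\la f,\tfrac{|v|^2-3}2q_1\sM\ra .
\]
The system becomes
\begin{equation}\label{VMB}
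\left\{\begin{aligned}
&\p_tf+\tfrac1\eps v\cdot\nabla_xf+\tfrac1{\eps^2}Lf-\tfrac1\eps E\cdot vq_1\sM=\cN:=\tfrac1\eps\Gamma(f,f)-Zf,\\
&\p_tE-\nabla\times B=-j,\quad\p_tB+\nabla\times E=0,\quad\dv E=n,\quad\dv B=0 .
\end{aligned}\right.
\end{equation}
Initial data are always assumed to satisfy the two divergence constraints.

\subsection{Hydrodynamic limits of the VMB system}
The limit of \eqref{VMB} is the two-fluid incompressible Navier--Stokes--Fourier--Maxwell (NSFM) system with Ohm's law:
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\mu\Delta u+\nabla\mathsf p=\tfrac12(nE+j\times B),&&\dv u=0,\\
&\p_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&\rho+\theta=0,\\
&\p_tE-\nabla\times B=-j,\quad\p_tB+\nabla\times E=0,&&\dv E=n,\quad\dv B=0,\\
&j=nu+\sigma(E+u\times B-\tfrac12\nabla n),&&\mathsf w=\tfrac32n\theta .
\end{aligned}\right.
\end{equation}
The positive constants $\mu,\kappa,\sigma$ are given in \eqref{coef}. Ars\'enio and Saint-Raymond \cite{AS} studied this limit for renormalized solutions, and Jiang and Luo \cite{JLuo} proved it for classical solutions with hard spheres. For $\eps=1$, global solutions near $M$ were constructed by Guo \cite{Guo03} for hard spheres and in \cite{DLYZ13,DLYZ17,FLLZ} for soft potentials.

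The theorems reproved here are due to Jiang and Lei \cite{JL}. They treat \eqref{NC} and \eqref{CO} separately, with one family of weights in the first case and two coupled families in the second. Each case also has a separate estimate of top order, a negative Sobolev estimate and a hierarchy of decay estimates.

Xu, Zhou, Gong and Wu \cite{XZGW} extended the non-cutoff result to all $0<s<1$, and Liu, Xu and Zhou \cite{LXZ} treated one species. Both papers keep the three additional ingredients just listed. We remove these ingredients and merge the two cases. We do not enlarge the ranges \eqref{NC} and \eqref{CO}. The only kinetic estimates that we quote are the properties of the collision operator in Lemma \ref{known}, which involve neither $x$, $\eps$ nor the fields.

\subsection{Notations}
\begin{itemize}
\item $\jv=(1+|v|^2)^{1/2}$, $\p^\alpha_\beta=\p_x^\alpha\p_v^\beta$, and $\Lambda=|\nabla_x|$. A hat denotes the Fourier transform in $x$.
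\item $\la\cdot,\cdot\ra$ and $|\cdot|_2$ refer to $L^2_v$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2_x$ or $L^2_{x,v}$. For a space $X$ of functions of $v$, $\|\cdot\|_X$ is the norm of $L^2_xX$. The space $H^N$ means $H^N_x$ or $H^N_xL^2_v$, and $|f|_{H^r_k}=|\jv^kf|_{H^r_v}$.
\item In the cutoff case $|f|_D=|\jv^{\gamma/2}f|_2$. In the non-cutoff case
\[
|f|_D^2=\iiint\mathbf B\Big[M(v_*)\,|f(v')-f(v)|^2+|f(v_*)|^2\big(\sM(v')-\sM(v)\big)^2\Big].
\]
The space $D$ is the completion of the Schwartz class, and $D'$ is its dual. In both cases (see \eqref{norm}),
\begin{equation}\label{Dlow}
|\jv^{-1}f|_2\lesssim|f|_D,\qquad|f|_{D'}\lesssim|\jv f|_2 .
\end{equation}
\item $|f|_*$ is the $L^2_v$ norm of the projection of $f$ onto the space of polynomials of degree at most three times $\sM$.
\item Constants may depend on the fixed parameters, but not on $\eps$ or $t$ unless this is indicated.
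\end{itemize}

\subsection{The structure}
Section \ref{S2} states the results and explains the method. Section \ref{S3} proves the uniform estimates in both cases, and Section \ref{S4} passes to the limit. The Appendix contains the collision estimates and the local theory.

\section{Main results}\label{S2}
Fix $N=2N_0$, $\ell\ge6N$, $0<\epsilon_0\le2(1+\varrho)$ and a sufficiently small $q>0$. The ranges of $N_0,\varrho,\vartheta$ are given in the theorems. Put
\[
a=(1+t)^{-1-\vartheta},\qquad h=(1+t)^{-\frac{1+\epsilon_0}2},\qquad h_k=1\ \ (k<N),\qquad h_N=h,
\]
and define
\begin{equation}\label{weight}
\phi=\frac{q\jv^\iota}{(1+t)^\vartheta},\qquad w_{\alpha\beta}=e^\phi\jv^{\ell-K(|\alpha|+|\beta|)}\lambda^{|\beta|},
\end{equation}
where $\iota,K,\lambda$ are specified below. With $\tn G^2=\eps^{-2}\|G\|_D^2+a\|\jv^{\iota/2}G\|^2$, the energy and dissipation functionals are
\begin{align*}
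\cE&=\|U\|_{H^N}^2+\sum_{|\alpha|+|\beta|\le N}h_{|\alpha|+|\beta|}\|w_{\alpha\beta}\p^\alpha_\beta f\|^2,\\
\cD_0&=\eps^{-2}\|f^\perp\|^2_{H^N_xD}+\|\la\eps\Lambda\ra^{-1}\nabla_x\bP f\|_{H^N}^2+\|E\|_{H^{N-1}}^2+\|\nabla B\|_{H^{N-2}}^2,\\
\cD&=\cD_0+\sum_{|\alpha|+|\beta|\le N}h_{|\alpha|+|\beta|}\tn{w_{\alpha\beta}\p^\alpha_\beta f^\perp}^2 .
\end{align*}
Note that $\|\nabla_xf\|^2_{H^{N-1}_xD}\lesssim\cD_0$. The size of the data is
\[
Y_0^2=\cE(0)+\|\Lambda^{-\varrho}U(0)\|^2 .
\]

\subsection{Non-cutoff cases}
Take $\iota=1$, $K=4$ and $\lambda=1$.

\begin{theorem}\label{T1}
Assume \eqref{NC}, $N_0\ge4$, $\frac12<\varrho<\frac32$ and $0<\vartheta\le\frac\varrho2-\frac14$. If $Y_0$ is smaller than a positive constant independent of $\eps\in(0,1]$, then \eqref{VMB} has a unique global solution with $\cE$ locally bounded and $\cD$ locally integrable. There is a functional $\widetilde\cE\approx\cE$ such that
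\begin{equation}\label{Lyap}
\ddt\widetilde\cE+c\,\cD\le0 .
\end{equation}
Moreover $\|\Lambda^{-\varrho}U(t)\|\lesssim Y_0$, and
\begin{equation}\label{decay}
\sum_{k\le|\alpha|\le N_0}\|\p^\alpha U(t)\|^2\lesssim Y_0^2(1+t)^{-k-\varrho},\qquad k=0,\dots,N_0-2 .
\end{equation}
\end{theorem}

\subsection{Cutoff cases}
Take $\iota=2$, $K=\frac32$ and
\begin{equation}\label{lambda}
\lambda=\big(\jv^{-2}+a\jv\big)^{1/2}.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{CO}, $N_0\ge5$, $\frac12\le\varrho<\frac32$ and $0<\vartheta\le\frac23\varrho$. If $Y_0$ is smaller than a positive constant independent of $\eps\in(0,1]$, then all the conclusions of Theorem \ref{T1} hold.
\end{theorem}

\begin{remark}
These theorems contain the estimates of \cite[Theorems 2.1 and 2.2]{JL}. The condition $\ell\ge6N$ makes explicit the large constant $\bar l$ used there.

In the non-cutoff case, $\ell=4l$ gives the weights and the data norm of \cite{JL}. (We read the sum in that norm over all $|\alpha|+|\beta|\le N$, as their energy requires.) Their functionals are equivalent to ours with an extra factor $\eps^2$ on the weighted terms with $|\alpha|=N$; see also Remark \ref{literal}.

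In the cutoff case take $\ell=l^H$. Since $w_{\alpha\beta}(0)\lesssim e^{q\jv^2}\jv^\ell$, their data norm controls $Y_0$. Their weights of order $k=|\alpha|+|\beta|$ are at most $h_k^{1/2}e^\phi\jv^{\ell'-|\alpha|-|\beta|/2}$, with $\ell'\le\ell-N$ for $k\le N_0$ and $\ell'\le\ell-2N$ for $k>N_0$. On the other hand $\lambda\ge\jv^{-1}$ gives $w_{\alpha\beta}\ge e^\phi\jv^{\ell-2k-|\alpha|-|\beta|/2}$. So our decreasing functional is not theirs, but $\cE$ and $\cD$ dominate all their weighted energies and dissipation rates.
\end{remark}

\subsection{The limits}
Let $\cP$ be the Leray projection. We now display the dependence on $\eps$.

\begin{theorem}\label{T3}
Let $U_\eps$ be solutions given by Theorem \ref{T1} or \ref{T2}, and suppose that $U_\eps(0)\to(f_0,E_0,B_0)$ in $H^N$ as $\eps\to0$. Let $\rho_0,u_0,\theta_0,n_0$ be the moments of $f_0$. Then
\[
V_\eps:=\big(\cP u_\eps,\tfrac35\theta_\eps-\tfrac25\rho_\eps,n_\eps,E_\eps,B_\eps\big)\to V=(u,\theta,n,E,B)
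\]
in $H^{N-1}$ uniformly for $t\ge0$, and weakly-$\star$ in $L^\infty(\R^+;H^N)$. The limit is the unique solution of \eqref{NSFM} in $C(\R^+;H^{N-1})\cap L^\infty(\R^+;H^N)$ with data $(\cP u_0,\frac35\theta_0-\frac25\rho_0,n_0,E_0,B_0)$.

Let $f$ be the right side of \eqref{P} with $\rho=-\theta$. Then $f_\eps\to f$ weakly-$\star$ in $L^\infty(\R^+;H^N)$. The convergence is also weak-$\star$ in $t$ and strong in $H^{N-1}$, in the sense that $\|\int_0^\infty\psi(f_\eps-f)\,dt\|_{H^{N-1}}\to0$ for every $\psi\in L^1(\R^+)$. Finally, $(j_\eps,\mathsf w_\eps)\to(j,\mathsf w)$ weakly in $L^2(\R^+;H^N)$.
\end{theorem}

\subsection{The idea and the outline of the proof}

\subsubsection{One unknown}
A weighted estimate for $f$ produces the singular term $\eps^{-2}\|\bP f\|^2$, and one for $f^\perp$ loses an $x$-derivative. We estimate instead
\[
g=f-(1-\eps^2\Delta_x)^{-1}\bP f .
\]
This is close to $f^\perp$ for $|\xi|\ll1/\eps$ and to $f$ for $|\xi|\gg1/\eps$. Both errors then have the size of the macroscopic dissipation $|\xi|\la\eps\xi\ra^{-1}|\bP\hat f|_2$, at every order.

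\subsubsection{One weight}
With cutoff, the damping available at velocity $v$ is at least $\eps^{-2}\jv^{-1}+a\jv^2$. Suppose that a $v$-derivative carries the weight $\lambda$ relative to an $x$-derivative. Then the transport commutator costs $\lambda/\eps$ and the magnetic commutator costs $\jv|\nabla B|/(\eps\lambda)$. The choice \eqref{lambda} pays for both when $|\nabla B|\ll a$, and it does not degenerate as $t\to\infty$. Its two summands correspond to the two families of weights in \cite{JL}.

\subsubsection{One multiplier}
Decay is measured in a Sobolev norm rescaled to the length $\sqrt{1+t}$. By scaling, a product gains the factor $(1+t)^{-1}$ in this norm. This replaces the term-by-term interpolation of the nonlinearity.

\subsubsection{Borrowed tools}
The factor $e^\phi$ comes from Duan, Yang and Zhao \cite{DYZ}, who also used time-frequency weights for linear decay. Polynomial weights decreasing with the order of the derivative appear in \cite{Guo12}, and the splitting of $\nabla_v$ into two half derivatives in \cite{DL}. The use of $\Lambda^{-\varrho}$ follows \cite{GW}, and the factor $h$ follows \cite{HK,JL}. Lemma \ref{freq} is a compensating function argument as in \cite{Kaw,DS}; the rescaled symbol $\eps\xi/\la\eps\xi\ra^2$ appears in the corrigendum to \cite{CC}. Section \ref{S4} combines the moment method of \cite{BGL} with the dispersion of acoustic waves, as in \cite{DG}.

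\section{The uniform estimates for the non-cutoff and cutoff VMB systems}\label{S3}
Put $d=\frac34+\frac\varrho2\ge1$, $p=\frac12(N+\varrho)$ and $\tau=\tau_0(1+t)$. The constant $\tau_0\in(0,1]$ is fixed in Lemma \ref{dec} and depends only on $N$, $\varrho$ and the kernel. Define
\[
m=|\xi|^{-\varrho}(1+\tau|\xi|^2)^{p/2}\ \ge\ \tilde m=\tau^{\varrho/2}(1+\tau|\xi|^2)^{(p-\varrho)/2}.
\]
We write $\|f\|_{m,X}=\|m|\hat f|_X\|_{L^2_\xi}$, likewise for $\tilde m$, and omit $X$ when it is $L^2_v$.

\begin{lemma}
For functions $\varphi,\psi$ of $x$ and $0\le i\le N_0-3$,
\begin{gather}
\|\varphi\psi\|_{H^N}\lesssim\|\varphi\|_{H^N}\|\nabla\psi\|_{H^{N-1}},\label{moser}\\
\|\varphi\psi\|_m\lesssim\tau^{-d}\|\varphi\|_{\tilde m}\|\psi\|_{\tilde m},\qquad\|\nabla^i\varphi\|_{L^\infty}\lesssim\tau^{-d-i/2}\|\varphi\|_{\tilde m}.\label{alg}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{moser} use $\jx^N\lesssim\la\xi-\xi'\ra^N+|\xi'|^N$, Young's inequality and $\|\hat\psi\|_{L^1}\lesssim\|\nabla\psi\|_{H^1}$. When $\tau=1$, \eqref{alg} holds because $L^1\cap L^2\subset\dot H^{-\varrho}$ and $H^{p-\varrho}$ is an algebra contained in $W^{N_0-3,\infty}$. The dilation $\varphi\mapsto\varphi(\cdot/\sqrt\tau)$ gives the general case, since it multiplies both norms by $\tau^d$.
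\end{proof}

These norms depend only on the modulus of the Fourier transform. Hence the product estimates extend to bilinear maps in $v$, such as $\Gamma$ with the bound \eqref{tri0}.

Until Section \ref{close}, $U$ is a solution on $[0,T]$ with $\cD$ integrable and
\begin{equation}\label{boot}
\cE(t)+\|U(t)\|_m^2\le\delta^2\le1 .
\end{equation}
The energy identities below are justified as usual by mollification and truncation. By \eqref{alg},
\begin{equation}\label{field}
\|(E,B)\|_{H^N}\lesssim\delta,\qquad\|\nabla^i(E,B)\|_{L^\infty}\lesssim\delta(1+t)^{-d-i/2}\quad(0\le i\le N_0-3).
\end{equation}

We use three elementary properties of the weights. First, $w_{\alpha\beta}\ge w_*:=\jv^{2N}e^\phi$. Second, each additional derivative multiplies $w_{\alpha\beta}$ by a factor $\lesssim\jv^{-2K/3}$. Third, such comparisons between weights also hold inside $|\cdot|_D$, by \eqref{mult}.

\subsection{Lyapunov inequality at a fixed frequency}
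Let $\zeta=|\xi|/\la\eps\xi\ra$, so that $|\xi|/\jx\le\zeta\le1/\eps$. Put
\[
\mathsf D=\eps^{-2}|\hat f^\perp|_D^2+\zeta^2|\bP\hat f|_2^2+\jx^{-2}|\hat E|^2+|\xi|^2\jx^{-4}|\hat B|^2 .
\]
Then $\int\jx^{2N}\mathsf D\,d\xi\approx\cD_0$. Using $\hat n=i\xi\cdot\hat E$ for $|\xi|\le1$, we also have
\begin{equation}\label{nj}
|\hat n|^2+|\hat j|^2\lesssim\mathsf D .
\end{equation}

\begin{lemma}\label{freq}
There is a quadratic form $\mathsf E\approx|\hat U|^2:=|\hat f|_2^2+|\hat E|^2+|\hat B|^2$ such that
\begin{equation}\label{pt}
\p_t\mathsf E+c\,\mathsf D\le2\re\la\hat\cN,\hat f\ra+C\eps^2|\hat\cN|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{VMB} and \eqref{coer},
\begin{equation}\label{basic}
\p_t|\hat U|^2+c\,\eps^{-2}|\hat f^\perp|_D^2\le2\re\la\hat\cN,\hat f\ra .
\end{equation}
Put $R=\eps^{-1}|\hat f^\perp|_D+\eps|\hat\cN|_*$, $e=\xi/|\xi|$, $v_e=v\cdot e$ and $\chi=q_2\sM$. Define a real antisymmetric operator of finite rank by
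\[
\cK F=\bP v_e\bP^\perp F-\bP^\perp v_e\bP F+\eta\big(\la F,v_e\chi\ra\chi-\la F,\chi\ra v_e\chi\big).
\]
With $\mathcal A=v\otimes v-\frac13|v|^2I$ and $\mathcal B=\frac12v(|v|^2-5)$, we have
\begin{equation}\label{PVP}
\bP^\perp v_e\bP\hat f=\big[(\mathcal A:e\otimes\hat u+\hat\theta\,\mathcal B\cdot e)q_2+\tfrac12\hat n\,v_eq_1\big]\sM .
\end{equation}
The three terms are orthogonal, so the square of the norm is $\gtrsim|\hat u|^2+|\hat\theta|^2+|\hat n|^2$. Hence, for a small fixed $\eta>0$,
\[
\re\la\cK v_e\bP\hat f,\bP\hat f\ra=|\bP^\perp v_e\bP\hat f|_2^2+4\eta\big(\re(\hat\rho+\hat\theta)\bar{\hat\rho}-|\hat u\cdot e|^2\big)\gtrsim|\bP\hat f|_2^2 .
\]
Let $I_1=-\frac12\eps|\xi|\la\eps\xi\ra^{-2}\la i\cK\hat f,\hat f\ra$. Since $\cK(\hat E\cdot vq_1\sM)=(\hat E\cdot e)q_1\sM$ and $i\xi\cdot\hat E=\hat n$,
\[
\p_tI_1=-\zeta^2\re\la\cK v_e\hat f,\hat f\ra-\la\eps\xi\ra^{-2}|\hat n|^2+O\big(R\,\zeta|\hat f|_D\big).
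\]
As $\zeta|\hat f^\perp|_D\le R$, this gives $\p_tI_1+c\,\zeta^2|\bP\hat f|_2^2\lesssim R^2$.

Testing the kinetic equation with $\eps vq_1\sM$ gives $\eps^2\p_t\hat j=2\hat E-i\xi\hat n+O(\jx R)$. Let
\[
I_2=-\eps^2\jx^{-2}\re(\hat j\cdot\bar{\hat E}),\qquad I_3=-\jx^{-4}\re\big(\hat E\cdot\overline{i\xi\times\hat B}\big).
\]
Maxwell's equations, with $\re(-i\xi\hat n\cdot\bar{\hat E})=|\hat n|^2$ and $|\xi\times\hat B|=|\xi||\hat B|$, yield
\begin{align*}
\p_tI_2+\jx^{-2}|\hat E|^2&\le CR^2+CR\,|\xi|\jx^{-2}|\hat B|,\\
\p_tI_3+\tfrac12|\xi|^2\jx^{-4}|\hat B|^2&\le\jx^{-2}|\hat E|^2+CR^2 .
\end{align*}
Each $I_k$ is $O(|\hat U|^2)$. Take $\mathsf E=|\hat U|^2+\eta'(I_1+I_2+\frac12I_3)$ with $\eta'$ small.
\end{proof}

Since $\bP\Gamma(f,f)=0$, integration by parts in $v$ shows that the moments $(\rho,u,\theta,n)$ of $\cN$ are
\begin{equation}\label{PN}
\big(0,\ \tfrac12(nE+j\times B),\ \tfrac\eps3j\cdot E,\ 0\big).
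\end{equation}
Thus $\bP\cN$ is bilinear in $(n,j)$ and $(E,B)$, with bounded coefficients.

\subsection{The energy estimate without weight}
Let $\cE_0=\sum_{|\alpha|\le N}\int\xi^{2\alpha}\mathsf E\,d\xi\approx\|U\|_{H^N}^2$.

\begin{lemma}\label{unw}
Under \eqref{boot}, $\ddt\cE_0+c\,\cD_0\le C\delta\cD$.
\end{lemma}

\begin{proof}
We bound the right side of \eqref{pt}. By \eqref{moser} and \eqref{tri0},
\begin{equation}\label{easy}
\|\Gamma(f,f)\|_{H^N_xD'}+\|\eps Z\bP f\|_{H^N_xD'}+\big\|\jx^N\eps|\hat\cN|_*\big\|_{L^2_\xi}\lesssim\delta\cD_0^{1/2}.
\end{equation}
By \eqref{nj} and \eqref{PN}, $\|\bP\cN\|_{H^N}+\|\bP\cN\|_{L^{6/5}_xL^2_v}\lesssim\delta\cD_0^{1/2}$. Hence $|(\p^\alpha\cN,\p^\alpha\bP f)|\lesssim\delta\cD_0$, where for $\alpha=0$ we use $\dot H^1\subset L^6$.

Only $(\p^\alpha Zf^\perp,\p^\alpha f^\perp)$ remains. The term $q_0(E+\frac1\eps v\times B)\cdot\nabla_v\p^\alpha f^\perp$ contributes zero. A derivative of $f^\perp$ of total order $N$ occurs in the other terms only with at most one derivative on the fields. By \eqref{Dlow} and the algebra property of $H^{N-2}$, these terms contribute at most
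\[
C\cD_0^{1/2}\Big(\|(E,B)\|_{W^{1,\infty}}\sum_{|\alpha'|+|\beta'|\le N}\|\jv^2\p^{\alpha'}_{\beta'}f^\perp\|+\|(E,B)\|_{H^N}\sum_{|\alpha'|+|\beta'|<N}\|\jv^2\p^{\alpha'}_{\beta'}f^\perp\|\Big).
\]
This is $\lesssim\delta\cD$ by \eqref{field}, because $\epsilon_0\le2(1+\varrho)$ means $(1+t)^{-d}\le h^{1/2}$.
\end{proof}

\subsection{The energy estimate with weight}\label{Sw}
Let $J=(1-\eps^2\Delta_x)^{-1}$ and $g=f-J\bP f$. Then $Lg=Lf$, and
\begin{equation}\label{geq}
\p_tg+\tfrac1\eps v\cdot\nabla_xg+Zg+\tfrac1{\eps^2}Lg=\tfrac1\eps\big(E\cdot vq_1\sM-S+\Gamma(f,f)\big),
\end{equation}
where
\[
S=v\cdot\nabla_xJ\bP f-J\bP(v\cdot\nabla_xf)+\eps J\bP\cN+\eps ZJ\bP f .
\]
The function $S$ is $\sM$ times a polynomial in $v$ of degree at most three. The symbols of $\Lambda J$ and $\eps^{-1}(1-J)$ are both at most $\zeta\le1/\eps$. Together with \eqref{moser} and \eqref{easy}, this gives the key bound
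\begin{equation}\label{key}
\|S\|_{H^N}^2+\eps^{-2}\|g\|_{H^N_xD}^2\lesssim\cD_0 .
\end{equation}
For $|\alpha|+|\beta|\le N$ and $0\le i\le N$ put
\[
G_{\alpha\beta}=h_{|\alpha|+|\beta|}^{1/2}w_{\alpha\beta}\p^\alpha_\beta g,\qquad W_i=\sum_{\alpha,\,|\beta|=i}\|G_{\alpha\beta}\|^2,\qquad D_i=\sum_{\alpha,\,|\beta|=i}\tn{G_{\alpha\beta}}^2 .
\]
Then $\cE\approx\cE_0+\sum W_i$. Since $g-f^\perp=\bP g$, \eqref{key} also gives $\cD\approx\cD_0+\sum D_i$.

\begin{lemma}\label{wei}
Under \eqref{boot}, for $0\le i\le N$,
\[
\ddt W_i+cD_i\le C\sum_{i'<i}D_{i'}+C\cD_0+C\delta\cD+Ch^2\cE .
\]
\end{lemma}

\begin{proof}
Write $k=|\alpha|+|\beta|$ and $w=w_{\alpha\beta}$. Apply $\p^\alpha_\beta$ to \eqref{geq}, pair with $h_kw^2\p^\alpha_\beta g$, and sum over $\alpha$ and $|\beta|=i$.

\emph{Step 1: the sources.} Integrate by parts in $v$ and use \eqref{key}. The terms with $E\cdot vq_1\sM$ and $S$ are then at most
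\[
Ch_k\big(\|\p^\alpha E\|+\cD_0^{1/2}\big)\cD_0^{1/2}\lesssim\cD_0+h^2\|\nabla^NE\|^2 .
\]

\emph{Step 2: the diagonal terms.} Since $h_k$ and $\lambda$ do not increase with time, $-\p_t(h_kw^2)\ge2q\vartheta a\jv^\iota h_kw^2$. Together with \eqref{wcoer} and \eqref{key}, this produces $cD_i$, up to an error $C\sum_{i'<i}D_{i'}+C\cD_0$.

Consider $(\frac1\eps v\cdot\nabla_x+Z)\p^\alpha_\beta g$. The transport and magnetic parts contribute zero, because $w$ is radial. The electric part contributes at most $C\iint|E|\jv|G_{\alpha\beta}|^2$. Without cutoff $d\ge1+\vartheta$, so $|E|\jv\lesssim\delta a\jv$. With cutoff $d\ge\frac23(1+\vartheta)$, so
\[
|E|\jv\lesssim\delta a^{2/3}\jv\le\delta\big(\jv^{-1}+a\jv^2\big).
\]
In both cases the contribution is $\lesssim\delta\cD$.

We next list the commutators. The transport commutator consists of the terms
\begin{equation}\label{c1}
\eps^{-1}\beta_l\,\p^{\alpha+e_l}_{\beta-e_l}g,\qquad l=1,2,3 .
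\end{equation}
The commutator with $Z$ consists of terms
\begin{equation}\label{c2}
\eps^{-1}\mathsf c(v)\,\p^{\alpha_1}b\ \p^{\alpha-\alpha_1}_{\beta-\beta_1+\beta_2}g,\qquad(\alpha_1,\beta_1)\ne0,\quad|\beta_1|\le1,\quad|\beta_2|\le1 .
\end{equation}
Here $b$ is a component of $(E,B)$, and $\mathsf c$ is a polynomial of degree at most $1-|\beta_1|$ with bounded coefficients.

\emph{Step 3: the commutators without cutoff.} For such $\mathsf c$ and $|\beta_2|\le1$ we claim that
\begin{equation}\label{half}
|\la\mathsf c\,\p_{\beta_2}F,w^2H\ra|\lesssim|\jv^4wF|_D\,|wH|_D .
\end{equation}
Indeed, by \eqref{norm} the right side controls $|\jv^{5/2}wF|_{H^{1/2}}|\jv^{-3/2}wH|_{H^{1/2}}$. The operator $\p_{\beta_2}$ maps $H^{1/2}$ to $H^{-1/2}$, and the functions $\mathsf c/\jv$ and $\nabla_v\log(\jv^{5/2}w)$ are bounded and Lipschitz. This proves \eqref{half}.

For \eqref{c1}, take $\beta_2=e_l$, $F=\p^\alpha_{\beta-e_l}g$ and $H=\p^{\alpha+e_l}_{\beta-e_l}g$. The contribution is at most $C\eps D_{i-1}$.

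For \eqref{c2}, take $F=\p^{\alpha-\alpha_1}_{\beta-\beta_1}g$ and $H=\p^\alpha_\beta g$. If $|\alpha_1|\le N-2$, put $\p^{\alpha_1}b$ in $L^\infty_x$. Otherwise put it in $L^2_x$ and put $F$ in $L^\infty_x$, at the cost of two $x$-derivatives. In either case the resulting derivatives have order less than $k$, so their weights absorb $\jv^4w$. The contribution is $\lesssim\delta\cD$.

\emph{Step 4: the commutators with cutoff.} Let $\mathfrak d=\eps^{-2}\jv^{-1}+a\jv^2$. Since $\gamma\ge-1$, we have $\iint\mathfrak d|G|^2\le\tn G^2$. By \eqref{lambda} and the arithmetic-geometric mean inequality,
\begin{equation}\label{lam}
\lambda/\eps\lesssim\mathfrak d,\qquad a\jv/\lambda\le\lambda,\qquad a^{1/2}\le\lambda,\qquad\jv^{-1}\le\lambda\lesssim\jv^{1/2}.
\end{equation}
As $w=\lambda w_{\alpha+e_l,\beta-e_l}$, the term \eqref{c1} contributes at most $C(D_{i-1}D_i)^{1/2}$, to which we apply Young's inequality.

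In \eqref{c2}, let $(\alpha',\beta')$ be the index of the derivative of $g$. Its order is at most $k$. The contribution is at most $\iint\Omega\,|G_{\alpha'\beta'}||G_{\alpha\beta}|$, where $\Omega=\eps^{-1}|\p^{\alpha_1}b|\,|\mathsf c|\,w/w_{\alpha'\beta'}$. By \eqref{weight},
\[
\frac{|\mathsf c|\,w}{w_{\alpha'\beta'}}\lesssim1\quad\text{if }\alpha_1=0,\qquad\frac{|\mathsf c|\,w}{w_{\alpha'\beta'}}\lesssim\frac{\jv}{\lambda}\,\jv^{-\frac32(|\alpha_1|-1)}\quad\text{if }\alpha_1\ne0 .
\]
We now use \eqref{field} and \eqref{lam}.
\begin{itemize}
\item If $\alpha_1=0$, then $|b|\lesssim\delta a^{1/2}$ because $\vartheta<1\le d$. So $\Omega\lesssim\delta\lambda/\eps\lesssim\delta\mathfrak d$.
\item If $|\alpha_1|\in\{1,2\}$, then $|\p^{\alpha_1}b|\lesssim\delta a$ because $d+\frac12\ge1+\vartheta$. Again $\Omega\lesssim\delta\lambda/\eps\lesssim\delta\mathfrak d$.
\item If $3\le|\alpha_1|\le N-2$, then $\Omega\lesssim\delta\eps^{-1}\jv^{-1}\le\delta\mathfrak d$.
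\item If $|\alpha_1|\ge N-1$, then $\Omega\lesssim\eps^{-1}|\p^{\alpha_1}b|\jv^{-4}$. Put $\p^{\alpha_1}b$ in $L^2_x$ and $G_{\alpha'\beta'}$ in $L^\infty_x$. The spare factor $\jv^{-3}$ pays for the two extra $x$-derivatives.
\end{itemize}
Each case contributes $\lesssim\delta\cD$.

\emph{Step 5: the collision term.} By Lemma \ref{tri}, it suffices to show that
\[
h_k^{1/2}\,\Big\|\,|w\p^{\alpha_1}_{\beta_1}f|_{X_1}\,|w_*\p^{\alpha_2}_{\beta_2}f|_{X_2}\Big\|_{L^2_x}\lesssim\cE^{1/2}\cD^{1/2}
\]
whenever $\alpha_1+\alpha_2=\alpha$, $\beta_1+\beta_2\le\beta$ and $\{X_1,X_2\}=\{L^2_v,D\}$. We use $\|\cdot\|_{L^\infty_x}\lesssim\|\nabla_x\cdot\|_{H^1_x}$ on one factor.

If $|\alpha_2|+|\beta_2|\le N-3$, put the second factor in $L^\infty_x$. Otherwise $|\alpha_1|+|\beta_1|\le2$, and we put the first factor in $L^\infty_x$. Its order is then at most $k-3$, so $w\lesssim w_{\alpha_1+\alpha',\beta_1}$ for $|\alpha'|\le2$. In both cases the $L^\infty_x$ factor involves only orders below $N$, and $h_k^{1/2}$ goes with the other factor.

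The factor measured in $L^2_v$ is now $\lesssim\cE^{1/2}$. The factor measured in $D$ is $\lesssim\cD^{1/2}$, with one exception: its macroscopic part, when it is placed in $L^2_x$ and carries no $x$-derivative. For that part use $\|\bP f\|_{L^\infty_xL^2_v}\lesssim\cD_0^{1/2}$ instead, and put the other factor in $L^2_{x,v}$.
\end{proof}

\subsection{The time decay and the negative Sobolev norm}
Let $\cE_m=\int m^2\mathsf E\,d\xi\approx\|U\|_m^2$ and $\cD_m=\int m^2\mathsf D\,d\xi$.

\begin{lemma}\label{dec}
If $\tau_0$ and then $\delta$ are small enough, then under \eqref{boot}
\[
\ddt\cE_m\le C\cD+C(1+t)^{-2}\cE_m .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{pt} by $m^2$ and integrate in $\xi$.

\emph{The derivative of $m$.} With $y=1+\tau|\xi|^2$, Young's inequality gives, for every $z>0$,
\[
\p_tm^2=p\tau_0|\xi|^{2-2\varrho}y^{p-1}\le p\tau_0\big(z\,m^2+z^{1-p}|\xi|^{2p-2\varrho}\big).
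\]
For $(\bP\hat f,\hat E,\hat B)$ take $z=|\xi|^2\jx^{-4}$. The last term in the bracket is then $z\jx^{4p}|\xi|^{-2\varrho}\lesssim z(m^2+\jx^{2N})$, since $4p-2\varrho=2N$. For $\hat f^\perp$ take $z=\jv^{-2}$. That term is then at most $\jv^{2p-2}\jx^{2N_0}$. Consequently
\[
\int(\p_tm^2)\,\mathsf E\,d\xi\le C_0\tau_0\cD_m+C\cD,
\]
with $C_0$ independent of $\tau_0$. Fix $\tau_0$ so that $C_0\tau_0\le c/2$, with $c$ from \eqref{pt}.

\emph{The nonlinear terms.} Their contribution is at most a constant times
\begin{equation}\label{nl}
\|\bP\cN\|_m\cE_m^{1/2}+\|\eps\cN\|_{m,D'}\cD_m^{1/2}+\|\eps\cN\|_{m,D'}^2 .
\end{equation}
By \eqref{Dlow}, $|\eps Zf|_{D'}\lesssim|(E,B)|\,|f|_{H^1_2}$. So \eqref{alg}, with \eqref{nj}, \eqref{PN}, \eqref{tri0} and $d\ge1$, gives
\[
\|\bP\cN\|_m\lesssim\frac{\delta\,\cD_m^{1/2}}{1+t},\qquad\|\eps\cN\|_{m,D'}\lesssim\frac{\delta}{1+t}\Big(\cE_m^{1/2}+\cD_m^{1/2}+\|f^\perp\|_{\tilde m,H^1_2}\Big).
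\]
Let $r=N_0-1$. Interpolation in $v$ gives $|F|_{H^1_2}\lesssim|\jv^{-1}F|_2^{1-1/r}|F|_{H^r_{3r-1}}^{1/r}$, and hence
\[
(1+t)^{-1}|F|_{H^1_2}\lesssim|F|_D+(1+t)^{-r}|F|_{H^r_{3r-1}} .
\]
Since $p/2\le r$, we have $\tilde m\lesssim(1+t)^r\jx^{N_0}$. Since $N_0+r=N-1$ and $3r\le2N$, it follows that
\[
(1+t)^{-1}\|f^\perp\|_{\tilde m,H^1_2}\lesssim\cD_m^{1/2}+\|f^\perp\|_{H^{N_0}_xH^r_{3r-1}}\lesssim\cD_m^{1/2}+\cD^{1/2}.
\]
Thus \eqref{nl} is $\lesssim\delta\big(\cD_m+\cD+(1+t)^{-2}\cE_m\big)$, and the term $\delta\cD_m$ is absorbed.
\end{proof}

\subsection{The a priori estimates}\label{close}
\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\cE^\sharp=\cE_0+\sum_i\eta^{i+1}W_i$. Choose $\eta$ small and then $\delta$ small. Lemmas \ref{unw} and \ref{wei} give $\ddt\cE^\sharp+c\,\cD\le Ch^2\cE^\sharp$. Since $h^2$ is integrable,
\[
\widetilde\cE=\cE^\sharp\exp\Big(C\int_t^\infty h^2\Big)
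\]
is equivalent to $\cE$ and satisfies \eqref{Lyap}. In particular $\cE+\int_0^T\cD\lesssim Y_0^2$. As $\cE_m(0)\lesssim Y_0^2$, Lemma \ref{dec} and Gronwall's inequality improve \eqref{boot} to
\begin{equation}\label{final}
\cE(t)+\|U(t)\|_m^2\le C_1Y_0^2,
\end{equation}
with $C_1$ independent of $T$ and $\eps$. Take $Y_0$ so small that $C_1Y_0^2\le\delta_*^2$ and $C_*C_1Y_0^2\le\delta^2$, with the constants of Lemma \ref{local}. Applying that lemma and \eqref{final} alternately gives a unique global solution, and \eqref{final} holds for all $t$.

It remains to read off the decay. For $0\le k\le N_0-2$,
\[
|\xi|^{-2\varrho}+(1+t)^{k+\varrho}|\xi|^{2k}\lesssim m^2,\qquad(1+t)^{N_0}|\xi|^{2N_0}\lesssim m^2+|\xi|^{2N}.
\]
For the second inequality, distinguish $|\xi|^2\le1+t$ from $|\xi|^2\ge1+t$. Since $k+\varrho\le N_0$, \eqref{final} now gives the bound on $\Lambda^{-\varrho}U$ and \eqref{decay}.
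\end{proof}

\begin{remark}\label{literal}
Without cutoff, the weighted terms with $|\alpha|=N$ are used outside their own estimate only twice: for \eqref{c1}, and for $E\cdot v\,\p^\alpha f^\perp$ in Lemma \ref{unw}. Both uses have a factor $\eps$ to spare. So \eqref{Lyap} also holds when these terms are multiplied by $\eps^2$ in $\cE$ and $\cD$, which is the form stated in \cite{JL}.
\end{remark}

\section{Limit to the two-fluid incompressible NSFM system with Ohm's law}\label{S4}
We prove Theorem \ref{T3}. The index $\eps$ on $f$, its moments and the fields is omitted until the last step. By \eqref{Lyap}, $U$ is bounded in $L^\infty(\R^+;H^N)$ and $\eps^{-1}f^\perp$ is bounded in $L^2(\R^+;H^N_xD)$. Hence $j$, $\mathsf w$ and the fluxes
\[
\Pi=\tfrac1{2\eps}\la f,\mathcal Aq_2\sM\ra,\qquad\Upsilon=\tfrac1{2\eps}\la f,\mathcal Bq_2\sM\ra
\]
are bounded in $L^2(\R^+;H^N)$. By \eqref{PN}, the local conservation laws are
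\begin{equation}\label{cons}
\begin{gathered}
\p_t\rho+\tfrac1\eps\dv u=0,\qquad\p_tu+\tfrac1\eps\nabla(\rho+\theta)+\dv\Pi=\tfrac12(nE+j\times B),\\
\p_t\theta+\tfrac2{3\eps}\dv u+\tfrac23\dv\Upsilon=\tfrac\eps3j\cdot E,\qquad\p_tn+\dv j=0 .
\end{gathered}
\end{equation}
Fix $T<\infty$. Write $\varphi\simeq\psi$ if $\varphi-\psi=r'+\p_tr''$, where $r'\to0$ in $L^2(0,T;H^4)$ and $r''\to0$ in $C([0,T];H^4)$.

\emph{Step 1: the fluxes.} Let $\psi\perp\ker L$ be a polynomial times $\sM$. By \eqref{coer}, \eqref{tri0} and the Lax--Milgram lemma, there is $L^{-1}\psi\in D$ orthogonal to $\ker L$. Put
\[
\Psi=\Gamma(\bP f,\bP f)-v\cdot\nabla_x\bP f+(E+u\times B)\cdot vq_1\sM .
\]
Testing \eqref{VMB} with $\eps\chi$, for a Schwartz function $\chi(v)$, gives
\[
\la\eps^{-1}Lf^\perp-\Psi,\chi\ra=-\eps\p_t\la f,\chi\ra+O_\chi(\eps)\quad\text{in }L^2(0,T;H^4).
\]
The function $\eps^{-1}Lf^\perp-\Psi$ is bounded in $L^2(0,T;H^4_xD')$. Letting $\chi\to L^{-1}\psi$ in $D$ slowly enough as $\eps\to0$, we obtain
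\[
\eps^{-1}\la f,\psi\ra\simeq\la\Psi,L^{-1}\psi\ra .
\]
The collision terms vanish on $F^\pm=M\exp(\eta(\bP f)^\pm/\sM)$. At order $\eta^2$ this gives the classical identity $\Gamma(\bP f,\bP f)=\frac12L((\bP f)^2/\sM)$, with the square taken componentwise. The operator $L$ commutes with orthogonal changes of $v$ and with the exchange of species. Using \eqref{PVP} and computing Gaussian moments, we find
\begin{equation}\label{flux}
\begin{gathered}
\Pi\simeq u\otimes u-\tfrac13|u|^2I-\mu\big(\nabla u+\nabla u^T-\tfrac23\dv u\,I\big),\qquad\Upsilon\simeq\tfrac52(\theta u-\kappa\nabla\theta),\\
j\simeq nu+\sigma(E+u\times B-\tfrac12\nabla n),\qquad\mathsf w\simeq\tfrac32n\theta .
\end{gathered}
\end{equation}
Here, with $[\varphi]=\la\varphi\sM,L^{-1}(\varphi\sM)\ra$ summed over components,
\begin{equation}\label{coef}
\mu=\tfrac1{20}[\mathcal Aq_2],\qquad\kappa=\tfrac1{15}[\mathcal Bq_2],\qquad\sigma=\tfrac13[vq_1].
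\end{equation}

\emph{Step 2: the acoustic waves.} Let $z=(z_1,z_2)=(\rho+\theta,u-\cP u)$. By \eqref{cons},
\begin{equation}\label{wave}
\p_tz_1+\tfrac5{3\eps}\dv z_2\quad\text{and}\quad\p_tz_2+\tfrac1\eps\nabla z_1\quad\text{are bounded in }L^2(0,T;H^{N-1}).
\end{equation}
Strichartz's estimate \cite{Str} states that $\|e^{it\Lambda}\varphi\|_{L^4(\R\times\R^3)}\lesssim\|\varphi\|_{\dot H^{1/2}}$. With Duhamel's formula it gives $z=O(\eps^{1/4})$ in $L^4(0,T;W^{5,4})$, hence in $L^4(0,T;W^{4,\infty})$. So every product in \eqref{flux} containing a factor $z$ is $\simeq0$. Also $\nabla z_1\simeq0$, by \eqref{wave}.

\emph{Step 3: strong convergence.} For $V=(u,\theta,n,E,B)$, with $j$ defined by Ohm's law, let
\[
\mathfrak F(V)=\begin{pmatrix}\mu\Delta u+\cP\big(\frac12(nE+j\times B)-\dv(u\otimes u)\big)\\ \kappa\Delta\theta-\dv(\theta u)\\ -\dv j\\ \nabla\times B-j\\ -\nabla\times E\end{pmatrix}.
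\]
On bounded subsets of $H^3$,
\begin{equation}\label{mono}
\big(\mathfrak F(V)-\mathfrak F(V'),V-V'\big)\le C\|V-V'\|^2 .
\end{equation}
Indeed, let $X=\|\nabla(u-u',\theta-\theta',n-n')\|$, and integrate by parts in the third component. The curl terms cancel, the three diffusions give $-cX^2$, and all other terms are $O(\|V-V'\|(X+\|V-V'\|))$.

The singular terms of \eqref{cons} cancel in the equations for $V_\eps$. Insert \eqref{flux} and use Step 2, with $\theta=(\frac35\theta-\frac25\rho)+\frac25z_1$. For $j\times B$, note that $\p_tr''\times B=\p_t(r''\times B)+r''\times(\nabla\times E)$. The result is
\[
\p_t(V_\eps-r_\eps)=\mathfrak F(V_\eps-r_\eps)+o(1)\quad\text{in }L^2(0,T;L^2),\qquad r_\eps\to0\quad\text{in }C([0,T];H^3).
\]
By \eqref{mono}, Gronwall's inequality and the convergence of the data, $V_\eps$ is Cauchy in $C([0,T];L^2)$. By \eqref{decay} with $k=0$, the convergence is uniform on $[0,\infty)$. Interpolation with the $H^N$ bound gives convergence in $H^{N-1}$.

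The limit $V$ solves $\p_tV=\mathfrak F(V)$ and inherits the divergence constraints, so it solves \eqref{NSFM}. It is unique by \eqref{mono}. The weak limits of $j_\eps$ and $\mathsf w_\eps$ follow from \eqref{flux}.

\emph{Step 4: convergence of $f_\eps$.} The difference $f_\eps-f$ is $f_\eps^\perp$ plus a fixed linear function of $V_\eps-V$ and $z_\eps$. The weighted part of $\cD$ gives $f_\eps^\perp=O(\eps)$ in $L^2(\R^+;H^{N-1})$.

Let $\psi\in C_c^\infty(0,\infty)$. Since $z_2$ is a gradient, \eqref{wave} gives $\|\nabla\int\psi z_\eps\,dt\|=O(\eps)$. As $z_\eps$ is bounded in $\dot H^{-\varrho}\cap H^N$, interpolation yields $\int\psi z_\eps\,dt\to0$ in $H^{N-1}$. Hence $\int\psi(f_\eps-f)\,dt\to0$ in $H^{N-1}$. The bound in $L^\infty(\R^+;H^N)$ extends this to all $\psi\in L^1$ and gives the weak-$\star$ convergence. \qed

\appendix
\section{Appendix}

\subsection{Known properties of the collision operator}

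\begin{lemma}\label{known}
The operator $L$ is symmetric, and
\begin{equation}\label{coer}
\la Lf,f\ra\gtrsim|f^\perp|_D^2 .
\end{equation}
Let $w=\jv^ke^\phi$, with $k\ge0$ and $q$ sufficiently small. For each $i\ge0$, uniformly in $t$,
\begin{equation}\label{wcoer}
\sum_{|\beta|=i}\la\p_\beta Lf,w^2\p_\beta f\ra\ge c\sum_{|\beta|=i}|w\p_\beta f|_D^2-C\sum_{|\beta|<i}|w\p_\beta f|_D^2-C|f|^2_{L^2(|v|\le C)} .
\end{equation}
In the non-cutoff case,
\begin{gather}
|\jv^{\gamma/2}f|_{H^s}+|\jv^{\gamma/2+s}f|_2\lesssim|f|_D\lesssim|\jv^{\gamma/2+s}f|_{H^s},\label{norm}\\
|\Gamma(f,g)|_{D'}\lesssim|f|_D|g|_2+|f|_2|g|_D .\label{tri0}
\end{gather}
\end{lemma}

For \eqref{coer} and \eqref{wcoer}, see \cite{DLYZ13} without cutoff and \cite{SG,DLYZ17} with cutoff. For \eqref{norm} and \eqref{tri0}, see \cite[Section 2 and Theorem 1.2]{AMUXY}. The cutoff version of \eqref{tri0} is proved below.

With cutoff, the binomial theorem writes $w_{\alpha\beta}^2$ as a finite sum $\sum_kc_k(t)\jv^{2k}e^{2\phi}$, with $k\ge0$ and $0\le c_k\le C$. So \eqref{wcoer} also holds for $w=w_{\alpha\beta}$.

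\subsection{The weighted estimate for the nonlinear collision operator}
For a polynomial $\pi$ define
\[
\mathcal T_\pi(f,g)=\iint\mathbf B\,(\pi\sM)(v_*)\,[f(v')g(v_*')-f(v)g(v_*)]\,d\omega\,dv_* .
\]
Then $\Gamma^\pm(f,g)=\mathcal T_1(f^\pm,g^++g^-)$. By translation invariance, $\p_\beta\mathcal T_1(f,g)$ is a linear combination of terms $\mathcal T_\pi(\p_{\beta_1}f,\p_{\beta_2}g)$ with $\beta_1+\beta_2\le\beta$ and $\deg\pi\le|\beta|$. Estimates like the next one appear in \cite{DLYZ17,FLLZ,JL}. We include a proof, since \cite{JL} omits it for $s\ge\frac12$.

\begin{lemma}\label{tri}
Let $\deg\pi\le N$, and let $w$ be $w_*$ or one of the $w_{\alpha\beta}$. Then
\[
|w\mathcal T_\pi(f,g)|_{D'}\lesssim|wf|_D|w_*g|_2+|wf|_2|w_*g|_D+|w_*f|_D|wg|_2 .
\]
\end{lemma}

\begin{proof}[Proof for the non-cutoff cases]
Put $r=|v-v_*|$, $y=v'-v=v_*-v_*'$ and $\nu=\gamma+2s\in(-\frac32,0)$. Since $|y|=r\sin(\theta/2)$,
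\begin{equation}\label{ang}
\mathsf k(r):=\int\mathbf B\min(1,|y|^2)\,d\omega\lesssim\min(r^{\gamma+2},r^\nu).
\end{equation}
With the definition of $D$ and \eqref{norm}, this gives
\begin{equation}\label{mult}
|\chi f|_D\lesssim|\chi|_{W^{1,\infty}}|f|_D .
\end{equation}
(With cutoff, $|\chi|_{L^\infty}$ suffices.) By \eqref{tri0} and \eqref{mult}, $\mathcal T_1(wf,\pi g)$ satisfies the required bound. The change from pre- to post-collisional variables gives
\[
\la w\mathcal T_\pi(f,g)-\mathcal T_1(wf,\pi g),H\ra=\iiint\mathbf B\,\Phi(y)f(v)g(v_*)H(v'),
\]
where
\[
\Phi(y)=\sM(v_*-y)\big[w(v+y)\pi(v_*-y)-w(v)\pi(v_*)\big].
\]
Let $F=wf$ and $G=w_*g$. We split the integral into three parts and bound each by $C|F|_D|G|_2|H|_D$. We use that $|\jv^{-3/2}F|_{L^3}\lesssim|F|_D$, by \eqref{norm}.

\emph{(i) The region $|y|>1$.} Here $r>1$. Since $r/\sqrt2\le|v-v_*'|\le r$, we have $\la v'\ra\lesssim\jv\la v_*'\ra$ and $\jv\lesssim r\la v_*'\ra$. Also $\phi(v')\le\phi(v)+\phi(v_*)$. Hence
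\[
|\Phi|\lesssim M^{1/4}(v_*')w(v)w_*(v_*),\qquad M^{1/4}(v_*')\lesssim(\jv/r)^\nu .
\]
By the Cauchy--Schwarz inequality, this part is at most a constant times
\[
\Big(\iiint_{|y|>1}\mathbf B\,M^{1/4}(v_*')F(v)^2G(v_*)^2\Big)^{1/2}\Big(\iiint_{|y|>1}\mathbf B\,M^{1/4}(v_*)H(v)^2\Big)^{1/2}.
\]
By \eqref{ang}, this is $\lesssim|\jv^{\nu/2}F|_2|G|_2|\jv^{\nu/2}H|_2$.

\emph{(ii) The region $|y|\le1$, with $H(v')-H(v)$ in place of $H(v')$.} Here $|\Phi|\lesssim\sM(v_*')\,|y|\,w(v)\la v_*\ra^N$. Moreover $\iiint\mathbf BM(v_*')|H(v')-H(v)|^2\le|H|_D^2$. So this part is at most
\[
C|H|_D\Big(\iint\mathsf k(r)\la v_*\ra^{-2N}F(v)^2G(v_*)^2\Big)^{1/2}.
\]
For $r\ge1$ use $r^\nu\lesssim\jv^\nu\la v_*\ra^{3/2}$. For $r\le1$ use $\jv\approx\la v_*\ra$ and H\"older's inequality in $v$, with $r^{\gamma+2}\in L^3_{\rm loc}$ and $\jv^{-3}F^2\in L^{3/2}$.

\emph{(iii) The region $|y|\le1$, with $H(v)$ in place of $H(v')$.} We have $\Phi(0)=0$, and $|\nabla\Phi|+|\nabla^2\Phi|\lesssim w(v)M^{1/4}(v_*)$ on the unit ball. The average of $y$ under rotations about $v-v_*$ has length $|y|^2/r$. Taylor's formula therefore bounds this part by
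\[
C\iint(1+r^{-1})\mathsf k(r)M^{1/4}(v_*)|g(v_*)||F(v)||H(v)| .
\]
For $r\ge1$ use again $r^\nu\lesssim\jv^\nu\la v_*\ra^{3/2}$. For $r\le1$ use $M^{1/4}(v_*)\lesssim\jv^{-3}$ and Young's convolution inequality, with $r^{\gamma+1}\in L^{6/5}_{\rm loc}$, $g\in L^2$ and $\jv^{-3}FH\in L^{3/2}$.
\end{proof}

\begin{proof}[Proof for the cutoff cases]
Since $2\gamma>-3$, we have $\int|v-v_*|^{2\gamma}M^{1/4}(v_*)\,dv_*\lesssim\jv^{2\gamma}$. Also $M^{1/4}(v_*)\jv^\gamma\lesssim\la v'\ra^\gamma$. The Cauchy--Schwarz inequality gives
\begin{align*}
\iiint\mathbf B\,M^{1/4}(v_*)|F(v')G(v_*')H(v)|&\lesssim|H|_D\Big(\iiint M^{1/4}(v_*)\jv^\gamma F(v')^2G(v_*')^2\Big)^{1/2}\\
&\lesssim|F|_D|G|_2|H|_D .
\end{align*}
The same bound holds with $F(v)G(v_*)$ in place of $F(v')G(v_*')$. This proves \eqref{tri0}.

Conservation of energy gives $w(v)\lesssim w(v')w_*(v_*')+w_*(v')w(v_*')$ for $w=\jv^ke^\phi$ with $k\ge0$. By the binomial expansion above, the same holds for $w=w_{\alpha\beta}$. The lemma follows.
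\end{proof}

\subsection{Local solutions for fixed $\eps$}

\begin{lemma}\label{local}
There are $\delta_*,C_*>0$, independent of $\eps$, with the following property. Given $\eps$, $T$ and $0<\delta\le\delta_*$, there is $t_*>0$ such that any data at a time $t_0\le T$ with $\cE+\|U\|_m^2\le\delta^2$ generate a solution on $[t_0,t_0+t_*]$ with $\cE+\|U\|_m^2\le C_*\delta^2$ and $\cD$ integrable. It is unique among solutions with $\cE$ bounded and $\cD$ integrable.
\end{lemma}

\begin{proof}
We use the standard iteration. Given $\bar U$ with the prescribed data, let $\bar Z$ be the force operator of $(\bar E,\bar B)$. Solve the linear equation
\[
\p_tf+\tfrac1\eps v\cdot\nabla_xf+\bar Zf+\tfrac1{\eps^2}Lf=\tfrac1\eps\big(\bar E\cdot vq_1\sM+\Gamma(\bar f,\bar f)\big),
\]
and then the two evolution equations of Maxwell with the current of $f$.

Define $W_i,D_i$ as in Section \ref{Sw}, with $f$ in place of $g$. Let $\mathcal W=\sum\eta^iW_i$ and $\mathcal V=\sum D_i$, and let bars refer to $\bar f$. Steps 2--5 of Lemma \ref{wei} require only \eqref{field} of the fields. The last term of \eqref{wcoer} is now bounded by $C\mathcal W$. So, if $(\bar E,\bar B)$ satisfies \eqref{field},
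\[
\ddt\mathcal W+c\mathcal V\le C_\eps\big(\mathcal W+\|\bar E\|_{H^N}^2\big)+C\,\overline{\mathcal W}\,\overline{\mathcal V}.
\]
This estimate yields a solution of the linear equation by parabolic regularization. The norm $\|(E,B)\|_{H^N}$ grows at a rate at most $C_\eps\mathcal W^{1/2}$, with a constant that may depend on $T$, and $\p_t(E,B)$ is bounded in $H^{N-1}$. Thus \eqref{field}, which holds at $t_0$, persists for a short time. For small $\delta_*$ and $t_*$, the map $\bar U\mapsto U$ therefore preserves the set defined by \eqref{field} and $\sup\mathcal W+\int\mathcal V\le C\delta^2$.

For a difference of two iterates use the norm whose square is
\[
\sup_t\big(\|w_*f\|^2+\|(E,B)\|^2\big)+\eps^{-2}\int\|w_*f\|_D^2\,dt .
\]
Apply Step 2 with $\alpha=\beta=0$ and Lemma \ref{tri}, both with $w=w_*$. The difference of the force operators acts on one iterate, for which $\jv w_*(|f|+|\nabla_vf|)$ is bounded in $L^\infty_xL^2_v$. The Lipschitz constant of the map is thus at most $C\delta+C_\eps t_*^{1/2}<1$. The fixed point solves \eqref{VMB}, the constraints being propagated by $\p_tn+\dv j=0$.

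The same difference estimate gives uniqueness. Of the second solution it requires smallness only of $\|w_*f\|_{L^\infty_xL^2_v}$, and this quantity is continuous in time by interpolation.

Finally, \eqref{basic} and $\p_tm^2\le pm^2$ give $\ddt\|U\|_m^2\le C\|U\|_m^2+C\|\cN\|_{m,D'}^2$. By \eqref{alg}, the last term is bounded in terms of $\eps$, $T$ and $\cE$. Decreasing $t_*$ gives the bound on $\|U\|_m$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential. \emph{J. Funct. Anal.} 262 (2012), 915--1010.

\bibitem{AS} D. Ars\'enio and L. Saint-Raymond, \emph{From the Vlasov--Maxwell--Boltzmann system to incompressible viscous electro-magneto-hydrodynamics, Vol. 1}. EMS, Z\"urich, 2019.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits of kinetic equations I. \emph{J. Stat. Phys.} 63 (1991), 323--344.

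\bibitem{CC} C. Cao and K. Carrapatoso, Hydrodynamic limit for the non-cutoff Boltzmann equation. \emph{Ann. Inst. H. Poincar\'e C} 43 (2026), 417--482, and its corrigendum.

\bibitem{DG} B. Desjardins and E. Grenier, Low Mach number limit of viscous compressible flows in the whole space. \emph{Proc. R. Soc. Lond. A} 455 (1999), 2271--2279.

\bibitem{DLYZ17} R. Duan, Y. Lei, T. Yang and H. Zhao, The Vlasov--Maxwell--Boltzmann system near Maxwellians in the whole space with very soft potentials. \emph{Comm. Math. Phys.} 351 (2017), 95--153.

\bibitem{DL} R. Duan and S. Liu, The Vlasov--Poisson--Boltzmann system without angular cutoff. \emph{Comm. Math. Phys.} 324 (2013), 1--45.

\bibitem{DLYZ13} R. Duan, S. Liu, T. Yang and H. Zhao, Stability of the nonrelativistic Vlasov--Maxwell--Boltzmann system for angular non-cutoff potentials. \emph{Kinet. Relat. Models} 6 (2013), 159--204.

\bibitem{DS} R. Duan and R. M. Strain, Optimal large-time behavior of the Vlasov--Maxwell--Boltzmann system in the whole space. \emph{Comm. Pure Appl. Math.} 64 (2011), 1497--1546.

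\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, The Vlasov--Poisson--Boltzmann system for soft potentials. \emph{Math. Models Methods Appl. Sci.} 23 (2013), 979--1028.

\bibitem{FLLZ} Y. Fan, Y. Lei, S. Liu and H. Zhao, The non-cutoff Vlasov--Maxwell--Boltzmann system with weak angular singularity. \emph{Sci. China Math.} 61 (2018), 111--136.

\bibitem{Guo03} Y. Guo, The Vlasov--Maxwell--Boltzmann system near Maxwellians. \emph{Invent. Math.} 153 (2003), 593--630.

\bibitem{Guo12} Y. Guo, The Vlasov--Poisson--Landau system in a periodic box. \emph{J. Amer. Math. Soc.} 25 (2012), 759--812.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces. \emph{Comm. Partial Differential Equations} 37 (2012), 2165--2208.

\bibitem{HK} T. Hosono and S. Kawashima, Decay property of regularity-loss type and application to some nonlinear hyperbolic-elliptic system. \emph{Math. Models Methods Appl. Sci.} 16 (2006), 1839--1859.

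\bibitem{JL} N. Jiang and Y. Lei, The incompressible Navier--Stokes--Fourier--Maxwell system limits of the Vlasov--Maxwell--Boltzmann system for soft potentials: the noncutoff cases and cutoff cases. arXiv:2308.12607.

\bibitem{JLuo} N. Jiang and Y.-L. Luo, From Vlasov--Maxwell--Boltzmann system to two-fluid incompressible Navier--Stokes--Fourier--Maxwell system with Ohm's law: convergence for classical solutions. \emph{Ann. PDE} 8 (2022), Paper No. 4.

\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments. \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{LXZ} S. Liu, Y. Xu and F. Zhou, Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov--Maxwell--Boltzmann system. arXiv:2611.19239.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian. \emph{Arch. Ration. Mech. Anal.} 187 (2008), 287--339.

\bibitem{Str} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \emph{Duke Math. J.} 44 (1977), 705--714.

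\bibitem{XZGW} Y. Xu, F. Zhou, W. Gong and W. Wu, Diffusive limit of the Vlasov--Maxwell--Boltzmann system without angular cutoff. arXiv:2405.10342.

\end{thebibliography}
\end{document}
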